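\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\rB}{\rho^{B}}
\newcommand{\sB}{\sqrt{\rho^{B}}}

\begin{document}
\title{Joint fluctuation theorem for work and heat in open quantum systems at arbitrary coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A driven quantum system starts in the correlated Gibbs state that it shares with its environment, and system and environment are measured separately before and after the drive. We show that, for large environments, the joint statistics of work and heat obey the Tasaki-Crooks theorem at \emph{any} coupling strength, provided the energies of the system are taken from its Hamiltonian of mean force. The deviation at finite size is bounded independently of the form and duration of the protocol. For an Ohmic bath of $N$ oscillators with bounded coupling operator, whose energy is measured with resolution $s$, it is at most of order $(s+\Omega/N)^{1/2}$, where $\Omega$ is the cutoff frequency. The theorem is also proved for the anharmonic Caldeira-Leggett model and for interacting spin environments. Conversely, no other assignment of energies to the system works for all protocols.
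\end{abstract}

\section{Introduction}

In 1997 Jarzynski \cite{Jarz} found that the work $w$ spent in driving a system out of equilibrium at inverse temperature $\beta$ is tied to an equilibrium free energy difference by
\begin{equation}
\langle e^{-\beta w}\rangle=e^{-\beta\Delta F}. \label{JE}
\end{equation}
Crooks \cite{Crooks} traced this equality to a symmetry between a process and its time reverse. Kurchan \cite{Kurchan} and Tasaki \cite{Tasaki} carried these results over to isolated quantum systems by means of two energy measurements.

An open system also exchanges heat. Talkner, Campisi and H\"anggi \cite{TCH} therefore considered simultaneous measurements of the system and its environment. For the energy change $E$ of the system, the heat $Q$ and the work $w=E-Q$ they obtained
\begin{equation}
\frac{p_{t_f,t_0}(E,Q)}{p_{t_0,t_f}(-E,-Q)}=e^{\beta(E-Q-\Delta F)}, \label{TC}
\end{equation}
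where $p_{t_f,t_0}$ and $p_{t_0,t_f}$ refer to the forward and the backward process. Their derivation neglects terms of second order in the interaction, and they did not expect the relation to survive at strong coupling. The question arises whether it does.

Later work has given partial answers. The statistics of work alone obey the Tasaki-Crooks theorem at any coupling if the \emph{total} Hamiltonian is measured \cite{CTH}; see also \cite{GCR}. That Hamiltonian does not commute with the one of the environment, so this scheme provides no distribution of heat \cite{TH20}. Joint relations at any coupling hold if the initial state is assumed to be a product of Gibbs states \cite{AGMT,EHM}, which is not the equilibrium state of the coupled system. For correlated initial states there are perturbative corrections to Eq.~(\ref{TC}) \cite{PF}, and exchange relations that contain additional fluctuating information terms \cite{Jevtic,MLL}. The strong coupling theories of Refs.~\cite{Seifert,Jarz17} are classical.

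The work closest to ours is that of Benoist, Bruneau, Jak\v{s}i\'c, Panati and Pillet \cite{B1,B2}, reviewed in \cite{B3}. They treat a finite-dimensional system with a bounded, time-independent coupling to infinite, ergodic reservoirs. By Theorem 1.6 of \cite{B1}, the statistics of the reservoirs' entropy change are the same for any normal initial state as for the product of its system marginal with the equilibrium states of the reservoirs. We owe to them the insight that the first measurement can erase initial correlations. Their theorem involves no energy of the system and gives no estimate at finite size.

In the present paper we combine this effect with the Hamiltonian of mean force and prove Eq.~(\ref{TC}) at arbitrary coupling, starting from the true equilibrium state. Our central result, Eq.~(\ref{main}), bounds the violation of Eq.~(\ref{TC}) for all protocols at once by a static quantity. We estimate this quantity explicitly for finite harmonic baths and finite measurement resolution, Eq.~(\ref{harm}). We show that it also vanishes for unbounded coupling operators and, if the quasi-momentum is resolved, for spin lattices that need not be ergodic. Finally, we show that the mean force energies are the only admissible ones. To our knowledge these results are new.

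Sec.~\ref{sec:stat} defines the joint statistics. Sec.~\ref{sec:state} determines the state after the first measurement, and Sec.~\ref{sec:ft} derives the fluctuation theorem and its converse. Sec.~\ref{sec:concl} concludes.

\section{Joint statistics of work, heat and mean force energy}\label{sec:stat}

We set $\hbar=1$ and write the total Hamiltonian as
\begin{equation}
H(t)=H^S(t)+H^{SB}+H^B ,
\end{equation}
with no restriction on the strength of $H^{SB}$. The Gibbs states of the total system and of the bare environment are $\rho(t)=e^{-\beta H(t)}/Z(t)$ and $\rB=e^{-\beta H^B}/Z^B$. Both partition functions are assumed finite, and $\langle\cdot\rangle_B$ denotes the average with $\rB$. The Hamiltonian of mean force $H^*(t)$ and its partition function are defined by \cite{CTH,TH20}
\begin{equation}
e^{-\beta H^*(t)}=\frac{\Tr_B\,e^{-\beta H(t)}}{Z^B},\qquad Z^*(t)=\frac{Z(t)}{Z^B}.
\end{equation}
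The reduced equilibrium state is then $\rho^S(t)=e^{-\beta H^*(t)}/Z^*(t)$, and
\begin{equation}
\Delta F=-\beta^{-1}\ln\,[Z^*(t_f)/Z^*(t_0)].
\end{equation}

The system is measured with a complete set of orthogonal projections $\Pi_i(t)$. We require that they and the energies $\varepsilon_i(t)$ assigned to the outcomes satisfy
\begin{equation}
\Pi_i(t)\,e^{-\beta H^*(t)}\,\Pi_i(t)=e^{-\beta\varepsilon_i(t)}\,\Pi_i(t). \label{label}
\end{equation}
A measurement of $H^*(t)$ has this property. So has a measurement in \emph{any} orthonormal basis $|i\rangle$, with $\varepsilon_i=-\beta^{-1}\ln\langle i|e^{-\beta H^*}|i\rangle$. In particular, one may keep the eigenbasis of $H^S(t)$ and only relabel the outcomes.

The environment is measured with a complete set of orthogonal projections $P_\alpha$ that commute with $H^B$. On the range of $P_\alpha$ the spectrum of $H^B$ lies in an interval $[e_\alpha,e_\alpha+s]$, and $e_\alpha$ is recorded. We call $s\ge0$ the resolution; the sharp measurement of Ref.~\cite{TCH} has $s=0$. The recorded observables are
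\begin{equation}
\tilde H^S(t)=\sum_i\varepsilon_i(t)\Pi_i(t),\qquad \tilde H^B=\sum_\alpha e_\alpha P_\alpha ,
\end{equation}
and we abbreviate $P_{i\alpha}(t)=\Pi_i(t)\otimes P_\alpha$.

Both measurements are made at $t_0$ and again at $t_f$. In between, the total system evolves with the unitary operator $U$ generated by $H(t)$. For an initial state $\varrho$, the outcomes $(i,\alpha)$ and $(i',\alpha')$ occur with probability
\begin{equation}
\Tr\,P_{i'\alpha'}(t_f)\,U\,P_{i\alpha}(t_0)\,\varrho\,P_{i\alpha}(t_0)\,U^\dagger . \label{prob}
\end{equation}
They determine
\begin{equation}
E=\varepsilon_{i'}(t_f)-\varepsilon_i(t_0),\qquad Q=e_\alpha-e_{\alpha'},\qquad w=E-Q. \label{EQw}
\end{equation}
Summing Eq.~(\ref{prob}) at fixed $E$ and $Q$, with $\varrho=\rho(t_0)$, gives the discrete distribution $p_{t_f,t_0}(E,Q)$.

The backward distribution $p_{t_0,t_f}$ is obtained by exchanging $t_0$ and $t_f$ and replacing $U$ by $U^\dagger$. For time reversal invariant $H(t)$ it describes the protocol run in reverse order, with time-reversed measurements.

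Two properties of Eq.~(\ref{prob}) will be used. First, it is unchanged if $\varrho$ is replaced by
\begin{equation}
\cP(\varrho)=\sum_\alpha P_\alpha\,\varrho\,P_\alpha .
\end{equation}
Second, it is linear and positive in $\varrho$ and preserves normalization. Hence two initial states $\varrho,\varrho'$ give distributions $p,p'$ with
\begin{equation}
\sum_{E,Q}|p(E,Q)-p'(E,Q)|\le\|\cP(\varrho)-\cP(\varrho')\|_1 , \label{contr}
\end{equation}
whatever $U$ may be. Here $\|\cdot\|_1$ is the trace norm; $\|\cdot\|_2$ and $\|\cdot\|$ will denote the Hilbert-Schmidt and operator norms.

\section{The equilibrium state after the first measurement}\label{sec:state}

At strong coupling $\rho(t)$ is far from any product state. By Eq.~(\ref{contr}), however, the relevant distance is
\begin{equation}
\eta(t)=\big\|\cP(\rho(t))-\rho^S(t)\otimes\rB\big\|_1 . \label{eta}
\end{equation}
We show that it vanishes for large environments. The argument $t$ is omitted in this section.

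We need two elementary estimates. Since neither $\cP$ nor the partial trace increases the trace norm, two states $\rho,\rho'$ have distances (\ref{eta}) that satisfy
\begin{equation}
|\eta-\eta'|\le2\|\rho-\rho'\|_1 . \label{lip}
\end{equation}
Next, let $|n\rangle$ be a common eigenbasis of $H^B$ and the $P_\alpha$, with energies $\mathcal E_n$ and Boltzmann weights $p_n$. Write $n\sim n'$ if both states belong to the same $P_\alpha$. For an operator $Y$ of the environment, H\"older's inequality gives
\begin{equation}
\big\|\cP\big(\sB\,Y\sB\big)\big\|_1^2\le\big\|\cP\big((\rB)^{1/4}Y(\rB)^{1/4}\big)\big\|_2^2
=\sum_{n\sim n'}\sqrt{p_np_{n'}}\,|Y_{nn'}|^2\le\mu_Y([-s,s]). \label{hs}
\end{equation}
Here $\mu_Y$ is the measure that puts weight $\sqrt{p_np_{n'}}|Y_{nn'}|^2$ at $\mathcal E_n-\mathcal E_{n'}$, for all $n,n'$. With $Y(t)=e^{iH^Bt}Ye^{-iH^Bt}$, its Fourier transform is
\begin{equation}
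\int e^{i\omega t}\,d\mu_Y(\omega)=\Tr\,\sB\,Y^\dagger\sB\;Y(t). \label{muY}
\end{equation}
Weighted norms of this kind are a standard tool in quantum information theory, where spreading a correlation over many subsystems is known to hide it \cite{ADJ}.

\subsection{Harmonic environments}\label{sec:harm}

Consider $N$ oscillators with
\begin{equation}
H^B=\sum_k\omega_ka_k^\dagger a_k,\qquad H^{SB}=X\otimes F,\qquad F=\sum_kg_k(a_k+a_k^\dagger),
\end{equation}
where $X$ is hermitian and $\|X\|\le x$. The Hamiltonian $H^S$ is arbitrary, apart from $\Tr e^{-\beta H^S}<\infty$, and may contain a counterterm. This includes the spin-boson model \cite{Leggett}.

Mode $k$ carries the reorganization energy $g_k^2/\omega_k$. Let $\kappa$ be the sum of these energies over all modes, and $\kappa_>$ the sum over the modes above some frequency $\Omega$. Let $q(s)$ be the largest sum over the modes in a closed frequency interval of length $2s$. We first assume that $g_k=0$ for $\omega_k>\Omega$.

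For a linear form $L$ in the $a_k,a_k^\dagger$, thermal Wick ordering is defined by ${:}e^L{:}=e^L/\langle e^L\rangle_B$. Wick products of linear forms follow by differentiation. We use Wick's theorem in two forms.
\begin{itemize}
\item[(i)] A product of linear forms is the sum, over all subsets of its factors, of the Wick product of the subset times the thermal average of the remaining factors.
\item[(ii)] The thermal average of a product of two Wick products, each with $m$ factors, is the sum over the $m!$ pairings of the factors of the first with those of the second.
\end{itemize}
For $0\le\tau\le\beta$ put
\begin{equation}
F_\tau=\sum_kg_k\big(a_k^\dagger e^{\omega_k(\tau-\beta/2)}+a_ke^{-\omega_k(\tau-\beta/2)}\big),\qquad
Y_m={:}F_{\tau_1}\cdots F_{\tau_m}{:}\;.
\end{equation}

We first estimate $\mu_{Y_m}$. Conjugation with powers of $\rB$ and the free time evolution both preserve Wick ordering. By (ii), the right hand side of Eq.~(\ref{muY}) for $Y=Y_m$ is therefore a sum over permutations $\pi$ of the products $\prod_jc_{j\pi(j)}(t)$, where
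\begin{equation}
c_{jl}(t)=\Tr\,\sB F_{\tau_j}^\dagger\sB F_{\tau_l}(t)
=\sum_k\sum_\pm\frac{g_k^2\,e^{\pm\omega_k(\tau_j+\tau_l-\beta)}}{2\sinh(\beta\omega_k/2)}\,e^{\pm i\omega_kt}.
\end{equation}
We have $|\tau_j+\tau_l-\beta|\le\beta$ and $2\sinh(\beta\omega/2)\ge\beta\omega$. Each $c_{jl}$ is thus the Fourier transform of a positive measure that is dominated by
\begin{equation}
\nu=\frac{e^{\beta\Omega}}{\beta}\sum_k\frac{g_k^2}{\omega_k}\,(\delta_{\omega_k}+\delta_{-\omega_k}).
\end{equation}
It follows that $\mu_{Y_m}\le m!\,\nu^{*m}$, where $\nu^{*m}$ is the $m$-fold convolution. The total mass of $\nu$ is $|\nu|=2\kappa e^{\beta\Omega}/\beta$, and an interval of length $2s$ has mass at most $2q(s)e^{\beta\Omega}/\beta$. Carrying out one of the $m$ integrations first, we obtain for $m\ge1$
\begin{equation}
\mu_{Y_m}([-s,s])\le m!\,\big(2e^{\beta\Omega}/\beta\big)^m\kappa^{m-1}q(s). \label{conc}
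\end{equation}

Now we expand the Gibbs state. Let $\int_n$ denote the integral over $\beta>\tau_1>\dots>\tau_n>0$, a region of volume $\beta^n/n!$. The Dyson series reads
\begin{align}
e^{-\beta H}&=Z^B\sum_{n\ge0}(-1)^n\int_nS_n\otimes\sB\,F_{\tau_1}\cdots F_{\tau_n}\sB, \label{dyson}\\
S_n&=e^{-(\beta-\tau_1)H^S}Xe^{-(\tau_1-\tau_2)H^S}X\cdots Xe^{-\tau_nH^S}.\nonumber
\end{align}
We apply (i) and hold the times of the $m$ Wick ordered factors fixed. The sum over the number and the times of the averaged factors is then the Dyson series of the system operator
\begin{equation}
R_m=\frac1{Z^B}\Tr_B\big[e^{-(\beta-\tau_1)H}Xe^{-(\tau_1-\tau_2)H}X\cdots Xe^{-\tau_mH}\big],
\end{equation}
which contains the \emph{full} Hamiltonian. Hence
\begin{equation}
\rho=\rho^S\otimes\rB+\sum_{m\ge1}(-1)^m\int_m\frac{R_m}{Z^*}\otimes\sB\,Y_m\sB , \label{expand}
\end{equation}
where we used $R_0=e^{-\beta H^*}$.

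This rearrangement is justified by absolute convergence. H\"older's inequality gives $\|S_n\|_1\le x^n\Tr e^{-\beta H^S}$. The average of $2l$ time ordered factors $F_\tau$ is at most $(2l-1)!!\,\langle F^2\rangle_B^l$. Eq.~(\ref{hs}) without $\cP$ gives $\|\sB Y_m\sB\|_1\le(m!|\nu|^m)^{1/2}$. The double series is therefore dominated by a multiple of
\[
\sum_{m,l}\frac{(\beta x)^{m+2l}\,|\nu|^{m/2}\,\langle F^2\rangle_B^l}{\sqrt{m!}\;2^l\,l!}<\infty .
\]

The advantage of Eq.~(\ref{expand}) is that H\"older's inequality, with the exponents $\beta/(\beta-\tau_1)$, $\beta/(\tau_1-\tau_2),\dots,\beta/\tau_m$, yields
\begin{equation}
\|R_m\|_1\le x^mZ/Z^B=x^mZ^* .
\end{equation}
All dependence on $H^S$ has dropped out. We apply $\cP$ to Eq.~(\ref{expand}) and use Eqs.~(\ref{hs}) and (\ref{conc}). With $b=2\beta x^2e^{\beta\Omega}$ this gives
\begin{equation}
\eta\le\sqrt{b\,q(s)}\,\sum_{j\ge0}\frac{(b\kappa)^{j/2}}{\sqrt{(j+1)!}}\le\sqrt{2\ln2}\,\sqrt{b\,q(s)}\;e^{b\kappa}. \label{series}
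\end{equation}
The last step is the Cauchy-Schwarz inequality, with $\sum_j(2b\kappa)^j/j!=e^{2b\kappa}$ and $\sum_j2^{-j}/(j+1)=2\ln2$.

It remains to admit modes above $\Omega$. Let $\rho'$ and $Z'$ belong to the model in which these modes are decoupled, and mark the parts of operators below and above $\Omega$ by $<$ and $>$. Since $\Tr\rho'XF_>=0$, the relative entropy of $\rho'$ with respect to $\rho$ equals $\ln(Z/Z')$. Split $H=H_1+H_2$ with $H_2=H^B_>+XF_>$. Completing the square gives
\[
\Tr_>e^{-\beta H_2}=e^{\beta\kappa_>X^2}\,\Tr_>e^{-\beta H^B_>}.
\]
The Golden-Thompson inequality $Z\le\Tr e^{-\beta H_1}e^{-\beta H_2}$ \cite{Ruskai} then yields $Z\le Z'e^{\beta\kappa_>x^2}$. By Pinsker's inequality, $\|\rho-\rho'\|_1^2\le2\beta x^2\kappa_>$. With Eq.~(\ref{lip}) we arrive at
\begin{equation}
\eta\le1.2\,\sqrt{b\,q(s)}\;e^{b\kappa}+\sqrt{8\beta x^2\kappa_>},\qquad b=2\beta x^2e^{\beta\Omega}. \label{harm}
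\end{equation}
This holds for every $\Omega>0$, every coupling strength and every $H^S$.

Suppose that, as $N\to\infty$, the measures $\sum_k(g_k^2/\omega_k)\delta_{\omega_k}$ converge weakly to $J(\omega)\,d\omega/\omega$, where the spectral density obeys $\int_0^\infty J(\omega)\,d\omega/\omega<\infty$. Then $\kappa$ stays bounded. Because the limit has no atoms, $q(s)\to0$ as $N\to\infty$ and $s\to0$ in any manner. Letting $\Omega\to\infty$ afterwards shows that $\eta\to0$. This covers Ohmic, sub-Ohmic and super-Ohmic baths whenever their reorganization energy is finite.

As an example take the Ohmic bath $\omega_k=k\Omega/N$, $g_k^2=\gamma\omega_k\Omega/N$, $k=1,\dots,N$. Then $\kappa=\gamma\Omega$, $\kappa_>=0$ and $q(s)\le\gamma(2s+\Omega/N)$, so that
\begin{equation}
\eta\le1.2\,e^{b\gamma\Omega}\sqrt{b\gamma\,(2s+\Omega/N)}. \label{ohm}
\end{equation}
Individual many-body levels need not be resolved, and their high degeneracy in this example does no harm.

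The power $N^{-1/2}$ in Eq.~(\ref{ohm}) is optimal. Take $H^S=0$ and $X=\sigma_z$, so that the oscillators are in thermal states displaced by $\pm g_k/\omega_k$. With Bose occupations $n_k$ and $z_k=e^{iu\omega_k}$,
\[
\Tr\,\cP(\rho)\,e^{iuH^B}=\langle e^{iuH^B}\rangle_B\,\exp\sum_k\frac{g_k^2}{\omega_k^2}\,\frac{z_k-1}{1-n_k(z_k-1)} .
\]
For $u=\beta/\sqrt N$ the exponent is $iu\kappa\,[1+O(N^{-1/2})]$. Moreover,
\[
|\langle e^{iuH^B}\rangle_B|^2\ge\exp\Big[-u^2\sum_kn_k(n_k+1)\omega_k^2\Big]\ge e^{-1}.
\]
Since $e^{iuH^B}$ has norm one, $\eta\ge e^{-1/2}\beta\kappa N^{-1/2}[1+o(1)]$.

\subsection{The Caldeira-Leggett model}\label{sec:CL}

We now let the same bath couple to the unbounded position $y$ of a particle \cite{CL},
\begin{equation}
H=H_0+H^B+yF+\kappa y^2,\qquad H_0=p^2/2M+V(y).
\end{equation}
The potential is continuous, with $V(y)\ge cy^2-c'$ for some $c>0$. Let $y_x$ be $y$ clipped to the interval $[-x,x]$. Let $H_x$ be the Hamiltonian with $y_x$ in place of $y$ in the last two terms, and denote the associated quantities by $\rho_x$, $Z_x$ and $\eta_x$. Then $\eta_x$ obeys Eq.~(\ref{harm}).

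Write $Z_0=\Tr_Se^{-\beta H_0}$, and let $\langle\cdot\rangle_0$ be the average over the Feynman-Kac probability measure of $H_0$. This measure lives on continuous closed paths $y(\tau)$, $0\le\tau\le\beta$, and does not depend on the bath. If the oscillators are driven by a path $\xi(\tau)$, tracing them out together with the counterterm gives $Z^Be^{-\Phi[\xi]}$, where \cite{Weiss}
\begin{equation}
\Phi[\xi]=\frac1\beta\sum_{l\in\mathbb Z}\Big|\int_0^\beta e^{i\varpi_l\tau}\xi(\tau)\,d\tau\Big|^2\sum_k\frac{g_k^2}{\omega_k}\,\frac{\varpi_l^2}{\varpi_l^2+\omega_k^2},\qquad\varpi_l=\frac{2\pi l}{\beta}.
\end{equation}
By Parseval's identity, $0\le\Phi[\xi]\le\kappa\int_0^\beta\xi^2d\tau$.

The three traces $Z$, $Z_x$ and $\Tr e^{-\beta H/2}e^{-\beta H_x/2}$ all have the form $Z^BZ_0\langle e^{-\Phi[\xi]}\rangle_0$. The path $\xi$ is, respectively, $y$, $y_x$, or $y$ on one half of $[0,\beta]$ and $y_x$ on the other half. The three integrands lie in $[0,1]$ and coincide unless $\max_\tau|y(\tau)|>x$. Call the probability of this event $r(x)$. Then
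\begin{equation}
\big\|e^{-\beta H/2}-e^{-\beta H_x/2}\big\|_2^2\le2Z^BZ_0\,r(x).
\end{equation}
Jensen's inequality gives $Z\ge Z^BZ_0e^{-\beta\kappa\langle y^2\rangle_0}$. Furthermore,
\[
\|\rho-\rho_x\|_1\le2\|\sqrt\rho-\sqrt{\rho_x}\|_2\le4Z^{-1/2}\big\|e^{-\beta H/2}-e^{-\beta H_x/2}\big\|_2 .
\]
With Eq.~(\ref{lip}) we conclude that
\begin{equation}
\eta\le\eta_x+8\sqrt{2r(x)}\;e^{\beta\kappa\langle y^2\rangle_0/2}. \label{CLb}
\end{equation}
The function $r(x)$ is independent of the bath and tends to zero as $x\to\infty$. Taking this limit last, we find $\eta\to0$ for all the spectral densities admitted in Sec.~\ref{sec:harm}.

\subsection{Interacting environments}\label{sec:lattice}

Let the environment be a periodic cubic lattice of $N$ spins with a translation invariant interaction of finite range. The system is finite-dimensional and couples to a fixed finite set of sites. We assume that the infinite lattice has a unique equilibrium (KMS) state $\varphi$ at the given temperature. This is so in one dimension at every positive temperature \cite{Araki}, and in any dimension at high temperature \cite{BR}.

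We use two standard facts \cite{BR,LR}. First, the states $\rB$ converge to $\varphi$ on local observables, and $\varphi$ clusters in space. Second, by the Lieb-Robinson bound, a time-evolved local observable can be approximated in norm by a local observable that does not depend on $N$. This approximation is uniform for bounded times and all large $N$.

We show that $\eta\to0$ as $N\to\infty$ in each of two cases.
\begin{itemize}
\item[(a)] Each $P_\alpha$ has a definite quasi-momentum. This is automatic for a sharp measurement of a nondegenerate $H^B$. Otherwise it is achieved by measuring the lattice translations along with the energy.
\item[(b)] Also $s\to0$, and $\varphi$ is ergodic under the time evolution. This is the hypothesis of Ref.~\cite{B1}.
\end{itemize}

Put $A=H^S+H^{SB}$. We first smooth it in time,
\begin{equation}
A_\theta=\int f(t)A(t)\,dt,\qquad f(t)=(2\pi\theta^2)^{-1/2}e^{-t^2/2\theta^2},
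\end{equation}
where $A(t)=e^{iH^Bt}Ae^{-iH^Bt}$. Then $\|A-A_\theta\|\le\theta\|[H^B,A]\|$, and the commutator is bounded uniformly in $N$. By Duhamel's formula and H\"older's inequality, the Gibbs state changes by at most $2\beta\|A-A_\theta\|$ in trace norm. By Eq.~(\ref{lip}) it therefore suffices to treat $H=H^B+A_\theta$ at fixed $\theta>0$.

For this Hamiltonian define $K=e^{\beta H^B/2}e^{-\beta H}e^{\beta H^B/2}$. Then
\begin{equation}
\rho-\rho^S\otimes\rB=\frac1{Z^*}\sB\,\big(K-\langle K\rangle_B\big)\sB,\qquad Z^*\ge e^{-\beta\|A\|}. \label{K}
\end{equation}
The Dyson series of $K$ consists of time ordered products of the operators
\[
e^{\tau H^B}A_\theta e^{-\tau H^B}=\int f(t+i\tau)A(t)\,dt,\qquad|\tau|\le\beta/2 .
\]
Their norms are at most $e^{\beta^2/8\theta^2}\|A\|$, so the series converges uniformly in $N$. We truncate the series and the time integrals and apply the Lieb-Robinson bound. This approximates $K$ in norm, to any given accuracy and for all large $N$, by a fixed local operator.

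The error of this approximation is harmless in Eq.~(\ref{K}), because $\|\sB Y\sB\|_1\le\|Y\|$ for any operator $Y$ of the environment. Taking the finitely many matrix elements with respect to the system, we are left to show that the sum in Eq.~(\ref{hs}) tends to zero for every fixed local $Y$ with $\varphi(Y)=0$.

In case (a) let $\bar Y$ be the average of the translates of $Y$ over a cube of side $\ell$. Then $\bar Y_{nn'}=Y_{nn'}$ for $n\sim n'$. In case (b) let $\bar Y$ be the average of $Y(t)$ over $0\le t\le\ell$. Then $|\bar Y_{nn'}|\ge2\sin(1/2)|Y_{nn'}|$ for $n\sim n'$, as soon as $s\ell\le1$. In both cases $|Y_{nn'}|^2\le2|\bar Y_{nn'}|^2$, and $2\sqrt{p_np_{n'}}\le p_n+p_{n'}$ gives
\begin{equation}
\sum_{n\sim n'}\sqrt{p_np_{n'}}\,|Y_{nn'}|^2\le\langle\bar Y^\dagger\bar Y+\bar Y\bar Y^\dagger\rangle_B\;\xrightarrow[N\to\infty]{}\;\varphi(\bar Y^\dagger\bar Y+\bar Y\bar Y^\dagger).
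\end{equation}
The last expression vanishes as $\ell\to\infty$, by spatial clustering in case (a) and by ergodicity in case (b). This proves the claim.

Case (a) requires no assumption on the dynamics and includes integrable chains. The spatial averaging used there is familiar from the weak eigenstate thermalization property \cite{BKL,Mori}.

\section{Fluctuation theorem for work and heat}\label{sec:ft}

Let $\tilde\rho^B=e^{-\beta\tilde H^B}/\tilde Z^B$ be the Gibbs state of the recorded energy. The operator $H^B-\tilde H^B$ commutes with $H^B$ and lies between $0$ and $s$. Differentiating the Gibbs state along the straight line between the two Hamiltonians therefore gives $\|\rB-\tilde\rho^B\|_1\le\beta s$.

Denote by $p^0_{t_f,t_0}$ and $p^0_{t_0,t_f}$ the distributions obtained from the initial states $\rho^S(t_0)\otimes\tilde\rho^B$ and $\rho^S(t_f)\otimes\tilde\rho^B$, with the exact time evolution. By Eq.~(\ref{contr}),
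\begin{equation}
\sum_{E,Q}|p_{t_f,t_0}-p^0_{t_f,t_0}|\le\eta(t_0)+\beta s,\qquad
\sum_{E,Q}|p_{t_0,t_f}-p^0_{t_0,t_f}|\le\eta(t_f)+\beta s. \label{close}
\end{equation}
Eq.~(\ref{label}) implies
\begin{equation}
P_{i\alpha}(t)\,\big[\rho^S(t)\otimes\tilde\rho^B\big]\,P_{i\alpha}(t)=\frac{e^{-\beta(\varepsilon_i(t)+e_\alpha)}}{Z^*(t)\tilde Z^B}\,P_{i\alpha}(t). \label{boltz}
\end{equation}
For these states the probability (\ref{prob}) is thus a Boltzmann factor times
\[
\Tr P_{i'\alpha'}(t_f)\,U\,P_{i\alpha}(t_0)\,U^\dagger .
\]
The same trace appears in the backward process with the outcomes exchanged. The ratio of the two Boltzmann factors is $e^{\zeta}$, with
\begin{equation}
\zeta=\beta(E-Q-\Delta F).
\end{equation}
Summing over the outcomes at fixed $E$ and $Q$, we obtain the exact relation
\begin{equation}
p^0_{t_f,t_0}(E,Q)=e^{\zeta}\,p^0_{t_0,t_f}(-E,-Q). \label{ideal}
\end{equation}
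This last step is the usual one \cite{Tasaki,TCH}. Subtracting Eq.~(\ref{ideal}) and using Eq.~(\ref{close}) gives our main result,
\begin{equation}
\boxed{\;D\equiv\sum_{E,Q}\frac{\big|p_{t_f,t_0}(E,Q)-e^{\zeta}\,p_{t_0,t_f}(-E,-Q)\big|}{1+e^{\zeta}}\;\le\;\eta(t_0)+\eta(t_f)+2\beta s\;} \label{main}
\end{equation}
The defect $D$ vanishes precisely when Eq.~(\ref{TC}) holds. The right hand side depends only on the end points of the protocol. For the baths of Sec.~\ref{sec:harm}, the bound (\ref{harm}) does not even depend on those.

Hence, \emph{for all environments of Sec.~\ref{sec:state}, at every coupling strength, the joint Tasaki-Crooks theorem becomes exact as $N\to\infty$ and $s\to0$, uniformly in the protocol}. The protocol may last arbitrarily long, even longer than the recurrence time of the finite environment. For vanishing coupling $H^*$ reduces to $H^S$, and the result of Ref.~\cite{TCH} is recovered.

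\subsection{Nonequilibrium free-energy/work relations}

Since $\zeta$ depends only on $w=E-Q$, we may sum over the heat. The triangle inequality gives the Tasaki-Crooks theorem for the marginal distributions of work,
\begin{equation}
\sum_w\frac{|p^w_{t_f,t_0}(w)-e^{\zeta}p^w_{t_0,t_f}(-w)|}{1+e^\zeta}\le D .
\end{equation}
In particular, Bennett's identity \cite{Bennett} holds with an error of at most $D$.

The Jarzynski average is sensitive to rare events and needs more care. We restrict the sum in Eq.~(\ref{main}) to $\zeta\ge-\Lambda$, where $1+e^{-\zeta}\le1+e^\Lambda$. This yields, for every $\Lambda>0$,
\begin{equation}
\Big|\sum_{\zeta\ge-\Lambda}e^{-\zeta}p^w_{t_f,t_0}(w)-1\Big|\le(1+e^\Lambda)D+\sum_{\beta(w+\Delta F)>\Lambda}p^w_{t_0,t_f}(w). \label{JEb}
\end{equation}
The last term is the probability of a large dissipated work in the backward process.

Suppose further that $\Delta F$ converges as $N\to\infty$, $s\to0$, and that both joint distributions converge weakly to probability distributions. Testing Eq.~(\ref{main}) against continuous functions of compact support shows that the limits obey Eq.~(\ref{TC}) exactly. Integration then gives Eq.~(\ref{JE}).

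The meaning of $w$ should be kept in mind. It follows from the First Law, Eq.~(\ref{EQw}), as in Ref.~\cite{TCH}, and differs from the change of the total energy studied in Ref.~\cite{CTH}. Let $\bar\rho$ be the state after the first measurement, $\bar\rho_f=U\bar\rho U^\dagger$, and $\mathcal V(t)=H(t)-\tilde H^S(t)-\tilde H^B$. Whenever the averages exist,
\begin{equation}
\langle w\rangle=\big[\Tr H(t_f)\bar\rho_f-\Tr H(t_0)\bar\rho\big]+\big[\Tr\mathcal V(t_0)\bar\rho-\Tr\mathcal V(t_f)\bar\rho_f\big]. \label{meanw}
\end{equation}
The first bracket is the energy supplied by the drive. The second is the residual interaction energy released after the first measurement, and it can be nonzero even without driving.

The disturbance caused by the measurement is essential. Classically, an undriven equilibrium process has $\langle w\rangle=0$ by stationarity. Eq.~(\ref{JE}) would then force $w=0$ in every realization, which excludes any fluctuation of the residual interaction energy.

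\subsection{Necessity of the mean force energies}

We now show that Eq.~(\ref{label}) is necessary. Consider a finite-dimensional system and cyclic protocols. Suppose that some observable $\hat H=\sum_i\hat\varepsilon_i\Pi_i$, not a multiple of the identity, serves as the system's energy. Suppose that Eq.~(\ref{TC}) holds for all these protocols with some fixed constant in place of $\Delta F$.

Short strong pulses produce, in the limit, $U=u\otimes1$ for any unitary operator $u$ of the system. For these pulses $Q=0$, and
\begin{equation}
\langle e^{-\beta w}\rangle=\Tr_S\,e^{-\beta\hat H}\,u\,C\,u^\dagger,\qquad C=\sum_ie^{\beta\hat\varepsilon_i}\,\Pi_i\rho^S\Pi_i .
\end{equation}
By assumption this is independent of $u$. We may choose $u$ so that the eigenvalues of $C$ are paired with those of $e^{-\beta\hat H}$ in the same or in the opposite order. By the rearrangement inequality, the two results differ unless $C$ is a multiple of the identity.

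This is Eq.~(\ref{label}), up to a common shift of the energies. If, in addition, the measurement does not disturb $\rho^S$, then $\hat H=H^*$ up to a constant. The environment enters the argument only through $\rho^S$, so its size cannot compensate for a wrong choice of energies.

The bare energies do fail. For the spin-boson model with $H^S=h\sigma_z/2$ and $X=\sigma_x$, parity symmetry implies $H^*=h^*\sigma_z/2+\text{const}$. Linear response around $h=0$ gives the familiar polaron expression \cite{Weiss}
\begin{equation}
\lim_{h\to0}\frac{h^*}{h}=\frac1\beta\int_0^\beta d\tau\,\exp\Big[-\sum_k\frac{4g_k^2}{\omega_k^2}\,\frac{\cosh(\beta\omega_k/2)-\cosh\big(\omega_k(\beta/2-\tau)\big)}{\sinh(\beta\omega_k/2)}\Big].
\end{equation}
This is less than one for any nonzero coupling, also in the continuum limit. For the spin flip $u=\sigma_x$, upward and downward transitions occur in the ratio $e^{\beta h^*}$, whereas the bare energies would require $e^{\beta h}$.

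\subsection{An exact relation for small environments}

For small environments the bound (\ref{main}) may be uninformative. An exact relation still holds if the measurement of the system is adapted to the result found for the environment. Take $s=0$ and refine the measurement to $P_\alpha=|\alpha\rangle\langle\alpha|$. Define conditional Hamiltonians of mean force by
\begin{equation}
e^{-\beta H^*_\alpha(t)}=e^{\beta e_\alpha}\langle\alpha|e^{-\beta H(t)}|\alpha\rangle .
\end{equation}
At $t_0$ and at $t_f$, measure first $\alpha$ and then $H^*_\alpha(t)$. Call its eigenvalues $\varepsilon_{i|\alpha}(t)$ and the joint projections $P_{i\alpha}(t)$. Then
\begin{equation}
P_{i\alpha}(t)\,\rho(t)\,P_{i\alpha}(t)=\frac{e^{-\beta(\varepsilon_{i|\alpha}(t)+e_\alpha)}}{Z(t)}\,P_{i\alpha}(t).
\end{equation}
This has the form of Eq.~(\ref{boltz}), now for the true Gibbs state. With $E=\varepsilon_{i'|\alpha'}(t_f)-\varepsilon_{i|\alpha}(t_0)$, Eqs.~(\ref{TC}) and (\ref{JE}) therefore hold exactly for every environment and every coupling.

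The construction is akin to that of Ref.~\cite{Jevtic}, with the correlations absorbed into the energies. For such a measurement
\begin{equation}
\eta=\frac1{Z^*}\sum_\alpha\frac{e^{-\beta e_\alpha}}{Z^B}\,\big\|e^{-\beta H^*_\alpha}-e^{-\beta H^*}\big\|_1 .
\end{equation}
The results of Sec.~\ref{sec:state} thus say that the dependence on $\alpha$ disappears for large environments, so that the energy becomes a property of the system alone.

\section{Conclusions}\label{sec:concl}

We have shown that weak coupling is not needed for the joint fluctuation theorem of work and heat. Measuring the energy of a large environment turns the correlated Gibbs state into the product of the mean force state and the bare state of the environment. The theorem then holds at any coupling if the system's energies obey Eq.~(\ref{label}), and this condition is also necessary.

The relation can be tested without calculating $H^*$. For a measurement in a basis, $\beta(E-\Delta F)$ is the logarithm of the ratio of the equilibrium populations of the initial and the final outcome. For the same reason, it does not by itself provide a new way of measuring $\Delta F$.

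The results have three limitations. The error in Eq.~(\ref{main}) is additive, so events rarer than the bound are not controlled; this is why Eq.~(\ref{JEb}) contains a cutoff. The prefactor in Eq.~(\ref{harm}) grows exponentially with the coupling and doubly exponentially with $\beta\Omega$, and we have not tried to optimize it. Finally, for interacting environments we have proved convergence but obtained no rate.

\end{document}
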